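\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.0in]{geometry}

\title{Even parity potential for Gaussian matter sources in any dimension
and the stability bound on the smearing length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the even parity potential of a static spherical black hole with
$g_{tt}g_{rr}=-1$ in any dimension $D\ge4$, perturbing the source together with
the metric. For a Gaussian source with smearing parameter $\Theta$ and horizon
radius $r_h$, we prove that in $D=5,6,7$ growing quasinormal modes are absent if
and only if $\Theta\le r_h^2/2D$. In higher dimensions this condition is
necessary, and it is asymptotically sharp as $D\to\infty$. The cold remnant
violates it for every $D\ge5$. The same potential shows that near-extremal
Born--Infeld black holes are unstable in every odd dimension $D\ge7$, however
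weak the nonlinearity.
\end{abstract}

\section{Introduction}

Since the first detection of gravitational waves \cite{LIGO}, the ringing of a
black hole (BH) has been a way to test its geometry. This ringing is described by
quasinormal modes (QNMs) $e^{-i\omega t}$, whose frequencies depend on the BH and
not on how it was disturbed \cite{review}. The sign of ${\rm Im}\,\omega$ decides
whether the BH settles down at all.

Nicolini, Smailagic and Spallucci removed the Schwarzschild singularity by
spreading the mass into a Gaussian of width $\sqrt\Theta$ \cite{NSS}. The model
was extended to higher dimensions, where its extremal member was proposed as a
stable remnant of evaporation \cite{Rizzo,SSN}. Pramanik and Das \cite{PD} gave an
even parity potential for a general metric function in $D=4$. From WKB estimates
they inferred an upper bound on $\Theta$, beyond which isospectrality is lost.
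Their derivation imposes $\delta R_{\mu\nu}=0$ on a background that is not Ricci
flat, so it leaves out the response of the source.

That response has been included in two settings. Moreno and Sarbach treated
nonlinear electrodynamics in $D=4$ \cite{MS} (see also \cite{NYS}). Kodama and
Ishibashi treated all $D$, for vacuum and for the Maxwell field \cite{KI1,KI2}. It
is also known that a negative squared angular sound speed destabilizes large
multipoles \cite{MS,DT}. Toshmatov \emph{et al.} \cite{Tosh} recently showed, for
Bardeen and Hayward type BHs, that the region where this happens can extend
outside the horizon when $D\ge5$. For higher dimensional Gaussian BHs there are
results on test scalar fields \cite{PR}, and a stability argument for a different
model with a matching surface \cite{WM}. We know of no earlier proof of stability
for their coupled even parity perturbations.

In this work we obtain the coupled potential for every $D$ and every decreasing
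density profile. With the matter model of Sec.~\ref{pert}, and for even parity
multipoles $\ell\ge2$, it gives the following results for the Gaussian BH.
\begin{enumerate}
\item[(i)] For $D\ge5$ and $r_h^2<2D\Theta$, all sufficiently large multipoles
have a growing mode. This range contains the remnant.
\item[(ii)] For $D=5,6,7$ and $r_h^2\ge2D\Theta$, no multipole has a growing mode.
\item[(iii)] For $D\ge8$, no multipole has a growing mode if
\begin{equation}
r_h/\sqrt\Theta\ \ge\ \min\big\{2\sqrt{D-1},\ \sqrt{2D}+2\sqrt{\ln D}\big\}.
\label{main}
\end{equation}
\end{enumerate}
The mechanism behind (i) is the known one just mentioned. The main work lies in
(ii) and (iii), because for $D\ge5$ a positive sound speed does not by itself
ensure stability.

In Sec.~\ref{pert} we derive the potential, and in Sec.~\ref{method} we give
criteria that exclude growing modes. Sec.~\ref{gauss} specializes to the Gaussian
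source. Statements (i)--(iii) are proved in Sec.~\ref{results}, and
Sec.~\ref{limit} exhibits unstable BHs with positive sound speed. We conclude in
Sec.~\ref{concl}.

\section{Perturbation equations and the even parity potential in $D$ dimensions}
\label{pert}

Put $8\pi G=1$, $n=D-2$ and $m=n-1$. The background is
\begin{equation}
ds^2=g_{ab}dx^adx^b+r^2d\Omega_n^2,\qquad g_{ab}dx^adx^b=-f\,dt^2+dr^2/f ,
\end{equation}
with $f(r_h)=0$ and $f>0$ for $r>r_h$. Its source has density $\rho$, radial
pressure $-\rho$ and tangential pressure $p_\perp$. Define
\[
w=\rho+p_\perp,\qquad \varpi=r^2w,\qquad c^2=dp_\perp/d\rho .
\]
We assume that $\rho$ is smooth and tends to zero at infinity, that $w>0$, and
that $c^2$ is bounded below. The background equations are
\begin{equation}
rf'=m(1-f)-\frac{2r^2\rho}{n},\qquad r\rho'=-nw,\qquad
r\varpi'=-(nc^2+n-2)\varpi .
\label{bg}
\end{equation}

To perturb the source we need its dynamics. We take a closed $n$-form
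$\mathcal F$ with Lagrangian $-\rho(|\mathcal F|)$, so that
\begin{equation}
T_{\mu\nu}=\frac{w}{m!\,|\mathcal F|^2}\,
\mathcal F_{\mu\lambda_1\dots\lambda_m}\mathcal F_\nu{}^{\lambda_1\dots\lambda_m}
-\rho\,g_{\mu\nu},\qquad w=|\mathcal F|\frac{d\rho}{d|\mathcal F|}.
\end{equation}
On the background $\mathcal F$ is the volume form $\epsilon$ of the unit sphere
and $|\mathcal F|=r^{-n}$. The profile $\rho(r)$ therefore fixes the Lagrangian,
and no free function remains. This matter is the Hodge dual of electric nonlinear
electrodynamics. For the perturbations below it is also a fluid of strings
\cite{Letelier} that keeps the background equation of state $p_\perp(\rho)$.

Let $Y$ be a scalar harmonic with $\ell\ge2$ and eigenvalue $k^2=\ell(\ell+m)$.
We shall use
\begin{equation}
\begin{gathered}
\lambda=k^2-n=(\ell-1)(\ell+n),\qquad H=\lambda+\eta,\qquad
\sigma=m\lambda+n\varpi,\\
\eta=n(1-f)+\tfrac n2rf'=\tfrac12n(n+1)(1-f)-r^2\rho .
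\end{gathered}
\label{defs}
\end{equation}
Eqn.~\eqref{bg} gives $(r^m\eta)'=nr^{m-1}\varpi$, that is, $rH'=\sigma-mH$.
Since $\eta(r_h)\ge n$, we have $H>\lambda>0$ outside the horizon.

In the Regge--Wheeler gauge, which is complete for $\ell\ge2$, the perturbed
fields are
\begin{equation}
\begin{gathered}
ds^2=(g_{ab}+h_{ab}Y)dx^adx^b+R^2d\Omega_n^2,\qquad R=r(1+zY),\\
\mathcal F=(1+uY)\epsilon-k^{-2}du\wedge *dY ,
\end{gathered}
\end{equation}
where $*$ acts on the sphere. The last term is fixed by $d\mathcal F=0$. Then
$\delta\rho=w(u-nz)Y$, $\delta p_\perp=c^2\delta\rho$ and
$\delta T_{aA}=-k^{-2}\varpi\nabla_au\,\partial_AY$, where $A$ is an angular index.

Write $r_a=\nabla_ar$ and $h=h^a{}_a$. A star denotes contraction with $r^a$, so
that $S_*=r^aS_a$ and $z_*=r^a\nabla_az$. With the standard linearized Einstein
tensor \cite{KI1}, the tracefree angular, $aA$ and $ab$ equations are
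\begin{gather}
h=-2(n-2)z, \label{E1}\\
\nabla^bh_{ab}-\nabla_ah+\frac{(n-2)r^bh_{ab}+r_ah}{r}-2m\nabla_az
=-\frac{2\varpi}{k^2}\nabla_au, \label{E2}\\
\begin{aligned}
-\frac nR\hat\nabla_a\hat\nabla_bR
&+\hat g_{ab}\Big[\frac nR\hat\Box R-\frac{nm}{2R^2}\big(1-|\hat\nabla R|^2\big)\Big]\\
&+\frac{k^2}{2r^2}\big[h_{ab}-(h+2mz)g_{ab}\big]Y=-(\rho+\delta\rho)\hat g_{ab}.
\end{aligned}\label{E3}
\end{gather}
Here $\hat g_{ab}=g_{ab}+h_{ab}Y$, and \eqref{E3} is read to first order. The field
equation of $\mathcal F$ is equivalent to $\nabla^\mu T_{\mu A}=0$, which becomes
\begin{equation}
\nabla^a(r^n\varpi\nabla_au)=k^2r^{n-2}\varpi\big[c^2(u-nz)-(n-2)z\big].
\label{E4}
\end{equation}
The components $\nabla^\mu T_{\mu a}$ vanish identically.

Subtract from \eqref{E3} its trace times $\hat g_{ab}$, and contract with
$R^n\hat\nabla^bR$. This gives
\[
\tfrac n2\nabla_a\big[R^m(1-|\hat\nabla R|^2)\big]
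+\tfrac12k^2r^{n-2}(h_{ab}r^b+2mzr_a)Y=(\rho+\delta\rho)R^n\nabla_aR .
\]
Following the approach of Moncrief \cite{Moncrief}, introduce
\[
S_a=\tfrac12h_{ab}r^b-r\nabla_az,\qquad \phi=z+nS_*/H .
\]
We have $\delta|\nabla R|^2=2(fz-S_*)Y$, and the right side varies by
$[\nabla_a(\rho r^{n+1}z)+r^{n-2}\varpi ur_a]Y$. The equation therefore becomes
\begin{equation}
\nabla_a(r^mH\phi)+k^2r^{n-2}S_a=r^{n-2}\varpi u\,r_a .
\label{mass}
\end{equation}
Now define
\[
v=u-n\phi,\quad j=\frac{m\lambda\phi-\varpi v}{H},\quad
p_a=r\nabla_a\phi+jr_a,\quad q_a=r\nabla_av-njr_a .
\]
Then \eqref{mass} and the definitions say that
\begin{equation}
k^2S_a=-Hp_a,\qquad z=\phi+np_*/k^2,\qquad r\nabla_au=q_a+np_a .
\label{recon}
\end{equation}

Next, $r/n$ times the trace of \eqref{E3}, and $r^a/2$ contracted with \eqref{E2},
give
\begin{align*}
-r\Box z-2\nabla\!\cdot\!S-(n-2)z_*-\frac{2mS_*+(k^2-2m)z}{r}
&=-\frac{2\varpi(u-nz)}{nr},\\
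r\Box z+\nabla\!\cdot\!S+(n-2)\Big[z_*+\Big(\frac{f'}2-\frac fr\Big)z+\frac{S_*}r\Big]
&=-\frac{\varpi u_*}{k^2}.
\end{align*}
Adding them eliminates the derivatives of $z$:
\begin{equation}
r\nabla\!\cdot\!S+nS_*+\frac{2\sigma-(n-2)H}{n}\,z
=\frac{2\varpi u}{n}+\frac{r\varpi u_*}{k^2}.
\label{sum}
\end{equation}
Insert \eqref{recon} into \eqref{sum} and \eqref{E4}, and use the first resulting
equation to remove $\nabla\!\cdot\!p$ from the second. With
$J=(m\lambda p_*-\varpi q_*)/H$ we obtain
\begin{align}
r\nabla\!\cdot\!p+mp_*-J&=\frac{k^2}{n}\big[2j-(n-2)\phi\big],\label{P}\\
r\nabla\!\cdot\!q+(1-nc^2)q_*+nJ&=k^2(c^2v-2j).\label{Q}
\end{align}

These equations take a compact form in terms of
$\Psi=r^{n/2}(\sqrt{nm\lambda}\,\phi,\ \sqrt\varpi\,v)^T$ and the symmetric matrix
\begin{equation}
K=\frac12\begin{pmatrix}2-n&0\\0&nc^2\end{pmatrix}
+\frac1H\begin{pmatrix}m\lambda&-\sqrt{nm\lambda\varpi}\\
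-\sqrt{nm\lambda\varpi}&n\varpi\end{pmatrix}.
\label{K}
\end{equation}
Indeed
$\Pi_a=r^{n/2}(\sqrt{nm\lambda}\,p_a,\ \sqrt\varpi\,q_a)^T$ equals
$r\nabla_a\Psi+r_a(K-1)\Psi$, and \eqref{P}, \eqref{Q} read
$r\nabla\!\cdot\!\Pi-K\Pi_*=(2k^2/n)K\Psi$. With $dr_*=dr/f$ and time dependence
$e^{-i\omega t}$, this is $d^2\Psi/dr_*^2+(\omega^2-V_{\rm even})\Psi=0$, where
\begin{equation}
\boxed{\ V_{\rm even}=W^2-\frac{dW}{dr_*}+\frac{2k^2f}{nr^2}\,K,\qquad
W=\frac fr\,(K-1).\ }
\label{V}
\end{equation}
This is the general even parity potential. For $n=2$ and $\varpi=0$ we have
$K_{11}=\lambda/H$, and the first diagonal entry is the Zerilli potential
\cite{Zerilli}.

Conversely, every solution $\Psi$ solves all the field equations. Eqns.~\eqref{recon}
and \eqref{E1} determine $z$, $u$ and $h_{ab}$. Let $E=\delta(G-T)$ be the
remaining error, with $E_{aA}=E_a\partial_AY$. We omit the factor $Y$ in the other
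components. By \eqref{E1} the angular part is pure trace,
$E^A{}_B=E_L\delta^A_B$. By \eqref{mass}, $E^t{}_t=E^t{}_r=0$. By \eqref{sum},
$e\equiv E^r{}_r=-nfE_r/r$. Since \eqref{E4} holds, $E$ is divergence free. The
three components of this identity are
\[
E_t=0,\qquad E_L=-\frac{(r^nfE_r)'}{r^n},\qquad
e'+\Big(\frac nr+\frac{f'}{2f}\Big)e-\frac{k^2E_r}{r^2}-\frac{nE_L}{r}=0 .
\]
The last one reduces to $He/(nrf)=0$. Hence $E=0$.

\subsection{Locating growing modes by $S$-deformation}
\label{method}

A growing mode is a solution with ${\rm Im}\,\omega>0$ that is square integrable
in $r_*$. We call the BH \emph{stable} if there is none for any $\ell\ge2$. For
real, compactly supported $\Psi=r\psi$, the quadratic form of
$-d^2/dr_*^2+V_{\rm even}$ is
\begin{equation}
\mathcal Q=\int\Big[f\,|r\psi'+K\psi|^2+\frac{2k^2}{n}\,\psi\cdot K\psi\Big]dr .
\label{form}
\end{equation}
The second matrix in \eqref{K} is nonnegative, so $K$ is bounded below. Also
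$f/r^2\to0$ at both ends of the $r_*$ line. We use two standard facts \cite{BS},
whose cutoff proofs apply unchanged to matrix potentials. A semibounded
Schr\"odinger operator on the line is essentially self-adjoint, and the bottom of
its essential spectrum is determined by test functions supported near the ends.
Here the essential spectrum therefore lies in $[0,\infty)$. It follows that
\emph{a multipole has a growing mode exactly when $\mathcal Q$ takes a negative
value}.

To prove positivity we use the $S$-deformation \cite{IK,KT}. Take
$X={\rm diag}(\chi_1,\chi_2)$, add $(r\psi\cdot X\psi)'$ to the integrand and
complete the square:
\[
\mathcal Q=\int\big[f\,|r\psi'+K\psi+X\psi/f|^2+\mathcal R\big]dr .
\]
With $\xi=\sqrt{m\lambda/n}\,\psi_1$ and $\zeta=\sqrt\varpi\,\psi_2$, the remainder is
\begin{equation}
\mathcal R=\frac2H(\xi-\zeta)(P_1\xi-P_2\zeta)-\frac{N}{m\lambda}\,\xi^2
+\frac L\varpi\,\zeta^2,
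\label{R}
\end{equation}
where
\[
P_i=k^2-n\chi_i,\quad Z_i=(r\chi_i)'-\chi_i^2/f,\quad
N=(n-2)P_1-nZ_1,\quad L=c^2P_2+Z_2 .
\]
If $\chi_1=\chi_2$ and $P,L>0$, minimizing over $\zeta$ shows that
$\mathcal R\ge0$ whenever
\begin{equation}
N\Big(\frac H{2P}+\frac\varpi L\Big)\le m\lambda .
\label{test}
\end{equation}

From now on we use units with $r_h=1$ and put
\[
s=r^{-m},\qquad F=1-s,\qquad \mu=(1-f)/s,\qquad \theta=F^2/f .
\]
Thus $\mu$ is the enclosed mass divided by its value at the horizon.
By \eqref{defs}, and by direct calculation for $\chi=bF$ with $b$ constant,
\begin{equation}
\eta\le\tfrac12n(n+1)s\mu,\quad Z=b\big[m-(n-2)F-b\theta\big],\quad
N=(n-2)k^2-nb(m-b\theta).
\label{ZN}
\end{equation}

Suppose that $\mu\le1+F$ everywhere, which is the same as $\theta\le1$, and take
$\chi_1=\ell F$. Then $P_1=\ell(\ell-1+ns)$ and $N/m\lambda\le2\ell/(\ell+n)$.
Moreover
\[
\Delta\equiv\frac{\ell+n}{\ell}P_1-H=n(\ell+n)s-\eta\ \ge\ \tfrac12n(\ell+n)s(2-\mu).
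\]

Choose first $\chi_2=0$, and suppose $c^2\ge0$. In \eqref{R} the coefficient of
$\xi^2$ is at least $2\ell\Delta/[(\ell+n)H]\ge\ell ns(2-\mu)/H$. That of
$\zeta^2$ is at least $k^2c^2/\varpi$, and that of $\xi\zeta$ has modulus at most
$4k^2/H$. Since $\ell H\ge k^2$, the BH is stable if, for all $r>1$,
\begin{equation}
\mu\le1+F,\qquad ns(2-\mu)\,c^2\ge4\varpi .
\label{critA}
\end{equation}

Choose instead $\chi_2=\ell F$, and suppose $c^2\ge1$. Then
$L\ge P+Z\ge2\ell ms$, so \eqref{test} follows from
\begin{equation}
\varpi(\ell-1+ns)\le ms\Delta .
\label{pre}
\end{equation}
Hence the BH is also stable if, for all $r>1$,
\begin{equation}
\mu\le1+F,\qquad c^2\ge1,\qquad 2\varpi\le nms^2(2-\mu).
\label{critB}
\end{equation}

For later comparison, the Reissner--Nordstr\"om BH has $c^2=1$, $\mu=1+\kappa F$
and $\varpi=nm\kappa s^2$ with $\kappa\le1$. The right side of \eqref{pre} exceeds
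the left by $nms^2(1-\kappa)(\ell+m/2)\ge0$. It is therefore stable, in agreement
with the numerical results of \cite{KZ}.

\section{Even mode potential for the Gaussian source}
\label{gauss}

Let $\rho\propto e^{-x}$ with $x=r^2/4\Theta$, and take the solution with a regular
centre \cite{NSS,Rizzo}. Put $x_h=r_h^2/4\Theta$, $\alpha=(n+1)/2$ and $x_0=D/2$.
In terms of the lower incomplete gamma function,
\begin{equation}
\mu=\frac{\gamma(\alpha,x)}{\gamma(\alpha,x_h)},\qquad
\varpi=sx\,r\mu'=\frac{2s\,x^{\alpha+1}e^{-x}}{\gamma(\alpha,x_h)},\qquad
c^2=\frac{2(x-x_0)}{n}.
\label{G}
\end{equation}
Together with $f=1-s\mu$, these give the potential \eqref{V} in closed form,
without any expansion in $\Theta$.

The function $g(x)=r\mu'/\mu$ satisfies
\begin{equation}
\frac2{g(x)}=\sum_{i\ge0}\frac{x^i}{\alpha(\alpha+1)\cdots(\alpha+i)},
\label{series}
\end{equation}
so it decreases from $n+1$ to $0$. Since $rf'=s\mu(m-g)$, the outer horizons are
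those with $x_h\ge x_e$, where $g(x_e)=m$. The remnant has $x_h=x_e$.

Write $g_0=g(x_0)$ and $g_h=g(x_h)$. Ten terms of \eqref{series} give
\begin{equation}
g_0<1.44,\ 1.69,\ 1.91\qquad\text{for } D=5,\ 6,\ 7 .
\label{g0}
\end{equation}
For $n\ge4$, two terms give $g_0\le6(n+1)/11<m$. Thus $g_0<m$, and so
\begin{equation}
x_e<x_0\qquad\text{for every } D\ge5 .
\label{rem}
\end{equation}

Four dimensions are different. There the extremal radius is about $3.0\sqrt\Theta$
\cite{NSS}, which exceeds $\sqrt{8\Theta}$. Hence $c^2>0$ outside every Gaussian
BH, $K$ is nonnegative, and stability places no bound on $\Theta$. For $D\ge5$ the
entry $2-n$ in \eqref{K} is negative and this argument fails.

\section{Results for the QNM spectrum}
\label{results}

\paragraph{Growing modes for $r_h^2<2D\Theta$.}
In this range $x_h<x_0$, so $c^2<0$ just outside the horizon and
\[
\Gamma_0^2=\max_{r>r_h}\big(-fc^2/r^2\big)>0 .
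\]
Since $\eta$ and $\varpi$ are bounded,
$K=\frac n2\,{\rm diag}(1,c^2)+O(1/\ell)$ uniformly in $r$. By \eqref{form}, the
spectrum lies above $-k^2\Gamma_0^2-O(\ell)$. Given $\varepsilon>0$, take a fixed
test function $(0,\psi_2)$ supported close to the maximum. Its Rayleigh quotient
is at most $-k^2(\Gamma_0^2-\varepsilon)+O(\ell)$. Every large multipole therefore
has a growing mode, and the fastest has
\begin{equation}
\omega=i\,\Gamma_0\,\ell\,\big(1+o(1)\big).
\end{equation}
With \eqref{rem}, this proves (i).

\paragraph{Stability for $r_h^2\ge2D\Theta$ in $D=5,6,7$.}
We need three bounds that hold for all $x_h\ge x_0$. First,
\[
\frac{d\mu}{dF}=\frac{g_h}{m}\,r^{2n}e^{-x_h(r^2-1)}
\le\frac{g_0}{m}\Big(\frac n{x_0}\Big)^ne^{x_0-n}.
\]
By \eqref{g0} this is less than $\kappa$, where $\kappa=0.76$ for $D=5$ and
$\kappa=2/3$ for $D=6,7$. Hence
\begin{equation}
\mu\le1+\kappa F,\qquad \theta\le\frac{F}{1-\kappa s},\qquad
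1-\theta\ge(1-\kappa)s .
\label{b1}
\end{equation}
Second, maximizing $x^{\alpha+1}e^{-x}$ in \eqref{G} gives
\begin{equation}
\frac\varpi s\le\frac{g_0(\alpha+1)^{\alpha+1}}{\sqrt e\;x_0^{\alpha}}
<3.78,\ 5.28,\ 6.92\qquad\text{for } D=5,\ 6,\ 7 .
\label{b2}
\end{equation}
Third,
\begin{equation}
c^2\ge\frac Dn\big[(1-F)^{-2/m}-1\big].
\label{b3}
\end{equation}

Take $\chi_1=\chi_2=bF$. Condition \eqref{test} follows if, for some constant
$\beta>0$,
\begin{equation}
N(H+2\beta sP)\le2m\lambda P\qquad\text{and}\qquad \beta L\ge\varpi/s .
\label{two}
\end{equation}
Table~\ref{tab} lists our choices of $b$ and $\beta$. In each row let $k_0^2$ and
$\lambda_0$ refer to the lowest multipole, and put $y=k^2-k_0^2\ge0$. Then
$P=P_0+y$, and \eqref{ZN} with \eqref{b1} gives
\[
N\le N_0+(n-2)y,\qquad H+2\beta sP\le T_0+(1+2\beta s)y .
\]
The entries $N_0$ and $T_0$ have been rounded upwards on $0\le s\le1$.

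\begin{table}[htb]
\centering\small
\begin{tabular}{c|c|c|c|c|c|c|c|c|c}
\hline\hline
$D$&$\ell$&$b$&$\beta$&$\lambda_0$&$P_0$&$N_0$&$T_0$&$C$&$\beta L\ge$\\
\hline
5&$\ge2$&2&1&5&$2+6s$&$8-2.8s$&$5+15s+7s^2$&$34/3$&3.83\\
6&$\ge2$&2&1&6&$2+8s$&$12-5s$&$6+21s+9s^2$&6&5.48\\
7&$2$&2&$5/4$&7&$2+10s$&$16-6s$&$7+30s+15s^2$&1.7&7.08\\
7&$\ge3$&$5/2$&$5/6$&16&$8.5+12.5s$&$45-10s$&$16+50s$&7.2&7.20\\
\hline
\end{tabular}
\caption{Deformations and bounds used to prove \eqref{two}.}
\label{tab}
\end{table}

For the four rows in turn, $2m\lambda P-N(H+2\beta sP)$ is therefore at least
\begin{align*}
&s(14-14s+19.6s^2)+(15-4.2s-1.4s^2)\,y+(3-2s)\,y^2,\\
&s(66-3s+45s^2)+(24-13s-8s^2)\,y+(4-4s)\,y^2,\\
&s(122-60s+90s^2),\\
&(368-490s+500s^2)+(103-115s+\tfrac{50}3s^2)\,y+(5-5s)\,y^2 .
\end{align*}
Every coefficient of a power of $y$ is nonnegative for $0\le s\le1$. This proves
the first inequality in \eqref{two}.

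For the second, $L$ increases with $y$, so we may set $y=0$. The right side of
\eqref{b3} is $\sum_{i\ge1}c_iF^i$, with $c_1=2D/(nm)$ and
$c_{i+1}/c_i=(i+2/m)/(i+1)$. Multiply it by $P_0=k_0^2-nbF$. In rows 1, 2 and 4
all Taylor coefficients of the product are nonnegative, so $c^2P_0\ge c_1k_0^2F$.
In row 3 the only negative term is $-0.7F^2$, so $c^2P_0\ge7.7F$. With \eqref{ZN}
and \eqref{b1}, and $C$ as in the table,
\[
L\ \ge\ bm+CF-\frac{b^2F}{1-\kappa+\kappa F}
\ \ge\ bm-\frac{\big(b-\sqrt{C(1-\kappa)}\big)^2}{\kappa}.
\]
The last step is the arithmetic--geometric mean inequality in the variable
$1-\kappa+\kappa F$. It gives the last column of the table, which exceeds
\eqref{b2} in every row. Both inequalities in \eqref{two} hold, and (ii) is proved.

\paragraph{Stability in $D\ge8$.}
Here $\alpha\ge7/2$. Let $\mu_\infty=\Gamma(\alpha)/\gamma(\alpha,x_h)$, so that
$g_h=2\mu_\infty x_h^\alpha e^{-x_h}/\Gamma(\alpha)$. We use the Chernoff and
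Stirling bounds
\[
1-\frac1{\mu_\infty}\le\Big(\frac{x_h}\alpha\Big)^\alpha e^{\alpha-x_h},\qquad
\Gamma(\alpha)\ge\sqrt{2\pi}\,\alpha^{\alpha-1/2}e^{-\alpha}.
\]
We also use $(x/a)^ae^{a-x}\le e^{-(\sqrt x-\sqrt a)^2}$, which follows from
$\ln t\le2(\sqrt t-1)$. Under \eqref{main} we have $x_h\ge\alpha+1$. So
\eqref{G} gives $r\mu'\le g_h$ and $\varpi/s\le x_hg_h$.

Suppose first that $r_h\ge2\sqrt{(D-1)\Theta}$, that is, $x_h\ge2\alpha$. Then
$c^2\ge1$. Also $1-1/\mu_\infty\le(2/e)^\alpha$, so $\mu_\infty<1.52$. The
function $\varpi/s^2\propto x^{2\alpha}e^{-x}$ is decreasing, and therefore
\[
\frac{\varpi}{s^2}\le x_hg_h
\le\frac{4\mu_\infty}{\sqrt{2\pi}}\,\alpha^{3/2}\Big(\frac2e\Big)^\alpha<6 .
\]
Since $nm(2-\mu)>30\times0.48>12$, the last two conditions of \eqref{critB} hold.

Suppose next that $\delta\equiv\sqrt{x_h}-\sqrt{x_0}\ge\sqrt{\ln D}$. Then
$1-1/\mu_\infty\le1/D$, so $\mu_\infty\le8/7$. As $x_0=\alpha+\frac12$, Stirling's
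bound gives $(x_0/e)^{x_0}\le x_0\Gamma(\alpha)/\sqrt{2\pi}$. Hence
\[
\sqrt{x_h}\,g_h\le\frac{2\mu_\infty x_0e^{-\delta^2}}{\sqrt{2\pi}}
\le\frac{\mu_\infty}{\sqrt{2\pi}}<0.46 .
\]
Using $x_h-x_0\ge\delta\sqrt{x_h}$ we find
\[
n(2-\mu)c^2\ge\tfrac{12}7\,\delta\sqrt{x_h}>2.4\sqrt{x_h}>4\varpi/s ,
\]
which is the second condition of \eqref{critA}.

In both cases $g_h<1$ and $m\ge5$. Thus
$\mu-1\le\min\{0.52,\,-\frac15\ln s\}\le F$, which is the remaining condition.
This proves (iii).

\subsection{Limit of the sound speed criterion}
\label{limit}

Statement (ii) says that the Gaussian BH in $D=5,6,7$ is stable exactly when
$c^2\ge0$ outside the horizon. This is not true of general sources. Let $D\ge7$ be
odd, and let $c^2$ be nondecreasing in $r$, with $0\le c^2\le1$ and
$c^2\not\equiv1$. Born--Infeld theory is an example, since
\[
\rho=B^2\big(\sqrt{1+|\mathcal F|^2/B^2}-1\big),\qquad
c^2=\big(1+|\mathcal F|^2/B^2\big)^{-1}.
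\]

At an extremal horizon $r=1$ we have $\rho=nm/2$ and $H=k^2$. Integrating
$r\rho'=-nw$ and $rw'=-n(1+c^2)w$ over the exterior gives
\[
\varpi(1)=\tfrac12nm(1+\tau),
\]
where $\tau$ is the mean of $c^2$ with weight $w\,dr/r$. Hence
$0\le c^2(1)\le\tau<1$. From $(r^m\eta)'=nr^{m-1}\varpi$ we get
$f\simeq A(r-1)^2$, with $A=\varpi(1)-m>0$. So as $r_*\to-\infty$,
\[
r_*^2\,V_{\rm even}\to\frac{2k^2}{nA}\,K(1).
\]
The constant $1/4$ in Hardy's inequality is sharp. Thus, if this limit has an
eigenvalue below $-1/4$, a test function along its eigenvector, moved down the
throat by dilation, makes $\mathcal Q$ negative. This is the
Breitenlohner--Freedman mechanism used in \cite{DR,HI,DS}. Such an eigenvalue
exists if the determinant
\[
\det\Big[\frac{2k^2}{n}K(1)+\frac A4\Big]
=\Big(\frac A4+k^2-2m\Big)\Big(\frac A4+k^2c^2+2\varpi\Big)-\frac{4m\lambda\varpi}{n}
\]
is negative.

Take $\ell=m/2\ge2$, so that $k^2=3m^2/4$. The first factor is positive, so
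replacing $c^2(1)$ by $\tau$ can only increase the determinant. The result is a
convex quadratic $d(\tau)$, with
\[
d(1)=0,\qquad d(0)=-\tfrac3{64}\,m^2(m-1)(11m+3)<0 .
\]
Therefore $d(\tau)<0$ for $0\le\tau<1$.

The test function has compact support outside the horizon. Its value of
$\mathcal Q$ stays negative when the mass is raised slightly at fixed $\rho(r)$.
Hence \emph{the extremal BH, and all BHs sufficiently close to it, have a growing
mode with $\ell=(D-3)/2$}. The Maxwell case $\tau=1$ is stable by \eqref{pre}, so
an arbitrarily weak Born--Infeld nonlinearity changes the answer.

Perturbative corrections to the near-horizon exponents were computed in
\cite{HKRS,CRT}. For $D=5$ and a small quartic term in $\rho$, the lower
eigenvalue of our limiting matrix reproduces the exponent in eqn.~(1.4) of
\cite{CRT}. This is an independent check on \eqref{K}.

\section{Conclusion}
\label{concl}

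The even parity perturbations of a BH with $g_{tt}g_{rr}=-1$ and the source of
Sec.~\ref{pert} are governed, in every dimension, by the matrix potential
\eqref{V}. For the Gaussian source it gives the exact stability bound
$\Theta\le r_h^2/2D$ in $D=5,6,7$. In higher dimensions the critical value of
$r_h/\sqrt\Theta$ lies between $\sqrt{2D}$ and $\sqrt{2D}+2\sqrt{\ln D}$. For all
$D\ge5$, a BH that shrinks at fixed $\Theta$ becomes unstable before it reaches
the cold remnant.

These statements concern even parity modes with $\ell\ge2$, and a source that
keeps its equation of state when perturbed. Other matter with the same background
may respond differently. We have not determined whether $r_h^2\ge2D\Theta$ is also
sufficient for $D\ge8$. That question and the extension to rotating sources remain
open.

\end{document}
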